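\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\overline}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle{#1}\rangle}

\title[Twisted Massey products and formal Hilbert 90]{Massey products with twisted coefficients and formal Hilbert 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merkurjev and Scavia proved that defined triple Massey products modulo $p$ vanish for profinite groups satisfying formal Hilbert 90. We extend their theorem to twisted coefficients modulo any integer $m$, provided that the two consecutive cup products take values in $\Z/m\Z(1)$. We only need classes to lift modulo $m^2$, on subgroups of index at most $m$. The condition on the coefficients is optimal up to twists of order prime to the residue characteristic: we determine all rank-one Galois modules over finite local rings for which triple Massey products vanish over every extension of a given field. We also prove the vanishing of some degenerate fivefold Massey products modulo $2$.
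\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $\chi_1,\dots,\chi_n$ be degree-one cohomology classes of a profinite group $G$. Their Massey product $\ang{\chi_1,\dots,\chi_n}$ is a set of degree-two classes. It is called \emph{defined} when it is non-empty, and it \emph{vanishes} when $0$ is one of its elements. Min\'a\v{c} and T\^an \cite{MT17} conjectured that, for an absolute Galois group, every defined Massey product of length $n\geq 3$ with coefficients in $\Z/p\Z$ vanishes.

The case $n=3$ was begun by Hopkins--Wickelgren \cite{HoW} and settled by Matzri, Efrat--Matzri and Min\'a\v{c}--T\^an \cite{Ma,EM,MT16}. The conjecture also holds over number fields, by Harpaz--Wittenberg \cite{HaW}, and for $n=4$ and $p=2$, by Merkurjev--Scavia \cite{MS4}. Min\'a\v{c}--T\^an--Tho \cite{MTT} have recently disproved it for $n=4$ and every odd $p$.

Let $\theta\colon G\to\Z_p^\times$ be a continuous character, and let $\Z/p^r\Z(1)$ be the group $\Z/p^r\Z$ with $G$ acting through $\theta$. The pair $(G,\theta)$ \emph{satisfies formal Hilbert 90} if $H^1(H,\Z/p^r\Z(1))\to H^1(H,\Z/p\Z(1))$ is onto for every $r\geq1$ and every open subgroup $H$. The basic example is an absolute Galois group with its cyclotomic character. The main theorem of Merkurjev--Scavia \cite[Theorem 1.3]{MS} says that, for such a pair, defined triple Massey products with coefficients in $\Z/p\Z$ vanish. By \cite{MTT}, for odd $p$ one cannot replace three by four in this statement. It is natural to vary the coefficients instead.

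\begin{question}\label{question}
For which coefficient modules $A_1,A_2,A_3$ does formal Hilbert 90 force the vanishing of all defined products $\ang{\chi_1,\chi_2,\chi_3}$ with $\chi_i\in H^1(G,A_i)$?
\end{question}

The closest result that we know is due to Efrat \cite{Ef}. He proved vanishing for $A_i=\Z/m\Z$ over fields containing a primitive $m$-th root of unity, when $\chi_1$ and $\chi_3$ are linearly independent over $\Z/m\Z$. We answer Question \ref{question} for free modules of rank one over finite local rings.

\begin{thm}\label{main}
Suppose that $(G,\theta)$ satisfies formal Hilbert 90, and let $m=p^r$. Let $A_1,A_2,A_3$ be $G$-modules which are cyclic of order $m$, and suppose that
\begin{equation}\label{balanced}
A_1\otimes A_2\simeq \Z/m\Z(1)\simeq A_2\otimes A_3
\end{equation}
as modules over some open subgroup of index prime to $p$. For $\chi_i\in H^1(G,A_i)$, the following are equivalent:
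\begin{enumerate}
\item $\chi_1\cup\chi_2=0$ and $\chi_2\cup\chi_3=0$;
\item $\ang{\chi_1,\chi_2,\chi_3}$ is defined;
\item $\ang{\chi_1,\chi_2,\chi_3}$ vanishes.
\end{enumerate}
\end{thm}

When $r=1$ the assumption on the $A_i$ is automatic, so Theorem \ref{main} contains \cite[Theorem 1.3]{MS}. We deduce it from a statement which uses only a small part of formal Hilbert 90.

\begin{thm}\label{weak}
Let $m\geq2$ be any integer, let $G$ be a profinite group, and let $\theta\colon G\to(\Z/m^2\Z)^\times$ be a continuous character. Suppose that
\[H^1(H,\Z/m^2\Z(1))\to H^1(H,\Z/m\Z(1))\]
is surjective for all open subgroups $H$ of index at most $m$. Let $A_1,A_2,A_3$ be $G$-modules, cyclic of order $m$, such that \eqref{balanced} holds over $G$. Then every defined Massey product $\ang{\chi_1,\chi_2,\chi_3}$ with $\chi_i\in H^1(G,A_i)$ vanishes.
\end{thm}

Thus, for mod $p$ products in a pro-$p$ group, it suffices to lift modulo $p^2$ on subgroups of index at most $p$. Lifting on $G$ alone is not enough; see \cite[Proposition 8.1]{MS}. The proof of Theorem \ref{weak} is an explicit computation with cochains, and it does not use the Hilbert 90 modules of \cite{MS}.

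The assumptions on the coefficients in Theorem \ref{main} cannot be relaxed, even for absolute Galois groups.

\begin{thm}\label{converse}
Let $F$ be a field of characteristic different from $p$, and let $R$ be a finite commutative local ring of characteristic $m=p^r$. Let $A_1,A_2,A_3$ be free $R$-modules of rank one with continuous $R$-linear actions of the absolute Galois group of $F$. The following are equivalent:
\begin{enumerate}
\item for every field extension $K/F$, every defined Massey product $\ang{\chi_1,\chi_2,\chi_3}$ with $\chi_i\in H^1(K,A_i)$ vanishes;
\item $R=\Z/m\Z$, and both $A_1\otimes A_2$ and $A_2\otimes A_3$ become isomorphic to $\mu_m$ over a finite extension of $F$ of degree prime to $p$.
\end{enumerate}
\end{thm}

By Kummer theory, Theorem \ref{weak} applies to every field in which $m$ is invertible. The following special cases of Theorems \ref{weak} and \ref{converse} may be worth recording.

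\begin{cor}\label{fields}
Let $F$ be a field.
\begin{enumerate}
\item Let $m$ be invertible in $F$ and let $i\in\Z$. If $\chi_1,\chi_3\in H^1(F,\mu_m^{\otimes i})$ and $\chi_2\in H^1(F,\mu_m^{\otimes(1-i)})$, then $\ang{\chi_1,\chi_2,\chi_3}$ vanishes as soon as it is defined.
\item Suppose that $\on{char}(F)\neq p$. Defined triple products with constant coefficients $\Z/p^r\Z$ vanish over all extensions of $F$ if and only if $p\nmid[F(\mu_{p^r}):F]$.
\item Suppose that $\on{char}(F)\neq p$. For every $f\geq2$, some extension of $F$ has a defined triple product with coefficients in $\F_{p^f}$ which does not vanish.
\end{enumerate}
\end{cor}

In particular, the independence assumption in Efrat's theorem is unnecessary, and his assumption on roots of unity can be dropped once the coefficients are twisted as in (1).

For $p=2$, the first length at which the conjecture of Min\'a\v{c} and T\^an is open is five; this case is raised in \cite[\S1.3]{MTT}. We have not been able to decide it. We prove it for the following degenerate products, in the spirit of the result on $\ang{\chi_1,\chi_2,\chi_3,\chi_1}$ in \cite[Theorem 1.4]{MS}.

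\begin{thm}\label{fivefold}
Let $p=2$, suppose that $(G,\theta)$ satisfies formal Hilbert 90, and let $\chi_1,\dots,\chi_5\in H^1(G,\Z/2\Z)$. Assume that $\chi_3\in\{\chi_1,\chi_5\}$ or that $\{\chi_1,\chi_2\}=\{\chi_4,\chi_5\}$. If $\ang{\chi_1,\dots,\chi_5}$ is defined, then it vanishes.
\end{thm}

The paper is organized as follows. In Section \ref{sec-massey} we put triple Massey products in a symmetric form. Theorems \ref{main} and \ref{weak} are proved in Section \ref{sec-main}, Theorem \ref{converse} in Section \ref{sec-converse}, and Theorem \ref{fivefold} in Section \ref{sec-five}. Section \ref{sec-example} gives a non-vanishing product modulo $p^2$ over a local field.

\subsection*{Notation}
Modules are discrete and cochains are continuous. For $1$-cochains $x$ and $y$ we set
\[\partial x(g,h)=x(g)+gx(h)-x(gh),\qquad (x\cup y)(g,h)=x(g)\otimes gy(h),\]
and we write $xy$ for the $1$-cochain $g\mapsto x(g)\otimes y(g)$. Restriction and corestriction are denoted by $\on{Res}$ and $\on{Cor}$. For a field $F$, we write $F_s$ for a separable closure, $\Gamma_F$ for $\on{Gal}(F_s/F)$, and $\on{Br}(F)$ for the Brauer group. The group of upper unitriangular $n\times n$ matrices over a ring $R$ is $U_n(R)$.

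\section{Massey products with twisted coefficients}\label{sec-massey}

Let $R$ be a finite commutative ring and let $\psi_1,\psi_2,\psi_3\colon G\to R^\times$ be continuous characters. Let $A_i$ be $R$ with $G$ acting through $\psi_i$. We identify the tensor products $A_{12}=A_1\otimes_RA_2$, $A_{23}$ and $A_{123}$, with the factors taken in any order, with $R$.

Let $a,b,c$ be cocycles representing $\chi_1,\chi_2,\chi_3$, where $\chi_i\in H^1(G,A_i)$. A \emph{defining system} is a pair $u\in C^1(G,A_{12})$, $v'\in C^1(G,A_{23})$ with $\partial u=-a\cup b$ and $\partial v'=-b\cup c$. Its \emph{value} is the class of $-(a\cup v'+u\cup c)$ in $H^2(G,A_{123})$. The set of all values is the Massey product $\ang{\chi_1,\chi_2,\chi_3}$, and it does not depend on the choice of $a,b,c$. We refer to \cite{Wi} for twisted Massey products of any length.

The product is defined if and only if $\chi_1\cup\chi_2=0$ and $\chi_2\cup\chi_3=0$. In this case it is a coset of
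\begin{equation}\label{indet}
\chi_1\cup H^1(G,A_{23})+H^1(G,A_{12})\cup\chi_3.
\end{equation}

\begin{lemma}\label{symmetric}
The set $\ang{\chi_1,\chi_2,\chi_3}$ consists of the classes of the cocycles
\[\omega(u,v)\coloneqq a\cup v+c\cup u+(ac)\cup b,\]
where $u\in C^1(G,A_{12})$ and $v\in C^1(G,A_{23})$ satisfy
\begin{equation}\label{uv}
\partial u=-a\cup b,\qquad \partial v=-c\cup b.
\end{equation}
In particular, $\ang{\chi_1,\chi_2,\chi_3}=\ang{\chi_3,\chi_2,\chi_1}$.
\end{lemma}

\begin{proof}
Expanding $b(gh)c(gh)$ gives $-\partial(bc)=b\cup c+c\cup b$. Hence $(u,v)$ satisfies \eqref{uv} if and only if $(u,v')$ is a defining system, where $v'=bc-v$. Expanding $u(gh)c(gh)$ then gives
\[-\partial(uc)=u\cup c+c\cup u+(ac)\cup b+a\cup(bc)=\omega(u,v)+(a\cup v'+u\cup c).\qedhere\]
\end{proof}

\begin{lemma}\label{descent}
Let $G'\subset G$ be an open subgroup whose index is invertible in $R$. If $\ang{\chi_1,\chi_2,\chi_3}$ is defined over $G$ and vanishes over $G'$, then it vanishes over $G$.
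\end{lemma}

\begin{proof}
Let $\omega$ be a value over $G$. We can write $\on{Res}(\omega)=\chi_1\cup s+t\cup\chi_3$ for classes $s,t$ of $G'$. By the projection formula, $[G:G']\omega=\chi_1\cup\on{Cor}(s)+\on{Cor}(t)\cup\chi_3$. Thus $\omega$ belongs to \eqref{indet}.
\end{proof}

For trivial coefficients we also use Dwyer's theorem \cite{Dw}; see \cite[Theorem 5.2]{MS}. It says that $\ang{\chi_1,\dots,\chi_n}$ vanishes if and only if there is a continuous homomorphism $G\to U_{n+1}(R)$ with superdiagonal $(\chi_1,\dots,\chi_n)$. The product is defined if and only if such a homomorphism exists after discarding the entry $(1,n+1)$.

\section{Proof of Theorems \ref{main} and \ref{weak}}\label{sec-main}

For a family $(x_{ij})$ indexed by $(i,j)\in\{0,1\}^2$, we write
\[\Delta x\coloneqq x_{11}-x_{10}-x_{01}+x_{00}.\]
Thus $\Delta x=0$ if $x_{ij}$ is an affine function of $(i,j)$. In this section, $\sum_z$ is the sum over the integers $z=0,\dots,m-1$. The next lemma is proved by the classical device behind the congruences for Dedekind sums.

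\begin{lemma}\label{floor}
Let $e,\alpha,\gamma$ be integers, with $e$ prime to $m$. Set
\[\ell_{ij}=i\alpha+j\gamma,\quad k_{ij}(z)=\Big\lfloor\frac{ez+\ell_{ij}}{m}\Big\rfloor,\quad S_{ij}=\sum_zk_{ij}(z),\quad T_{ij}=\sum_zzk_{ij}(z).\]
Then $S_{ij}=S_{00}+\ell_{ij}$ and $e\Delta T\equiv-\alpha\gamma\pmod m$.
\end{lemma}

\begin{proof}
For fixed $(i,j)$, the map $z\mapsto ez+\ell_{ij}-mk_{ij}(z)$ permutes $\{0,\dots,m-1\}$. Summing its values, we get $mS_{ij}=(e-1)\sum_zz+m\ell_{ij}$, which proves the first assertion. Summing the squares of its values, we get
\[\sum_z(ez+\ell_{ij})^2-2m(eT_{ij}+\ell_{ij}S_{ij})+m^2\sum_zk_{ij}(z)^2=\sum_zz^2.\]
We apply $\Delta$ and use $\Delta(\ell^2)=\Delta(\ell S)=2\alpha\gamma$. This gives
\[2m\alpha\gamma-2m(e\Delta T+2\alpha\gamma)+m^2\Delta\Big(\sum_zk(z)^2\Big)=0.\]
The integer $\Delta(\sum_zk(z)^2)$ has the parity of $\Delta S=0$. Dividing by $2m$, we conclude that $e\Delta T+\alpha\gamma\equiv0\pmod m$.
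\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We use the notation of Section \ref{sec-massey} with $R=\Z/m\Z$. By \eqref{balanced}, the characters $\psi_1$ and $\psi_3$ are equal. Calling them $\psi$, we have $\psi\psi_2\equiv\theta\pmod m$. Choose $u$ and $v$ as in \eqref{uv}. For $(i,j)\in\{0,1\}^2$, set
\[\lambda_{ij}\coloneqq ia+jc,\qquad \kappa_{ij}\coloneqq iu+jv,\]
so that $\lambda_{ij}$ is a cocycle and $\partial\kappa_{ij}=-\lambda_{ij}\cup b$.

Fix $(i,j)$ and omit it from the notation for the moment. The formula $g*z=\psi(g)z+\lambda(g)$ defines a continuous action of $G$ on the set $X=\Z/m\Z$. For $g\in G$, define $f_g\colon X\to\Z/m\Z(1)$ by
\[f_g(z)\coloneqq\kappa(g)-b(g)z.\]
From $\kappa(gh)=\kappa(g)+\theta(g)\kappa(h)+\lambda(g)\psi_2(g)b(h)$ we obtain
\[f_{gh}(g*z)=f_g(g*z)+\theta(g)f_h(z).\]
In other words, $f$ is a $1$-cocycle with values in $\on{Map}(X,\Z/m\Z(1))$.

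The stabilizers of the points of $X$ have index at most $m$. By Shapiro's lemma and the hypothesis, the class of $f$ lifts to $H^1(G,\on{Map}(X,\Z/m^2\Z(1)))$. Coboundaries lift as well, so $f$ is the reduction of a cocycle $\Phi$. It satisfies
\begin{equation}\label{Phi}
\Phi_{gh}(g*z)=\Phi_g(g*z)+\theta(g)\Phi_h(z)\qquad\text{in }\Z/m^2\Z.
\end{equation}
We identify $X$ with $\{0,\dots,m-1\}$ and define
\[P_{ij}(g)\coloneqq\sum_z\Phi_g(z),\qquad Q_{ij}(g)\coloneqq\sum_zz\,\Phi_g(z)\qquad\text{in }\Z/m^2\Z.\]
By \eqref{Phi}, $P_{ij}$ is a cocycle with values in $\Z/m^2\Z(1)$. Modulo $m$ we have
\[P_{ij}\equiv-b\sum_zz,\qquad Q_{ij}\equiv\kappa_{ij}\sum_zz-b\sum_zz^2.\]
The first expression is independent of $(i,j)$, and the second is affine in $(i,j)$. Therefore there are unique continuous functions $s,t,q\colon G\to\Z/m\Z$ such that
\[P_{11}-P_{10}=ms,\qquad P_{11}-P_{01}=mt,\qquad \Delta Q=mq.\]
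Here $s$ and $t$ are cocycles with values in $\Z/m\Z(1)$. We regard $q$ as a cochain with values in $A_{123}$, and we claim that
\begin{equation}\label{key}
\omega(u,v)=a\cup s+c\cup t+\partial q.
\end{equation}

Fix $g,h\in G$. Choose integers $e,\alpha,\gamma$ representing $\psi(g),a(g),c(g)$, and use the notation of Lemma \ref{floor}. Then $g*z$ is the integer $ez+\ell_{ij}-mk_{ij}(z)$. Multiplying \eqref{Phi} by this integer and summing over $z$, we find
\begin{equation}\label{Q}
Q_{ij}(gh)=Q_{ij}(g)+\theta(g)\big(eQ_{ij}(h)+\ell_{ij}P_{ij}(h)-mW_{ij}\big),
\end{equation}
where
\[W_{ij}\coloneqq\sum_zk_{ij}(z)f_h(z)=\kappa_{ij}(h)S_{ij}-b(h)T_{ij}\in\Z/m\Z.\]
We have $\Delta(\ell P(h))=m(\alpha s(h)+\gamma t(h))$. By Lemma \ref{floor},
\[\Delta W=a(g)v(h)+c(g)u(h)+\psi(g)^{-1}a(g)c(g)b(h),\]
and hence $\theta(g)\Delta W=\omega(u,v)(g,h)$. Applying $\Delta$ to \eqref{Q} and dividing by $m$, we get
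\[q(gh)=q(g)+\theta(g)\psi(g)q(h)+a(g)\theta(g)s(h)+c(g)\theta(g)t(h)-\omega(u,v)(g,h).\]
This is \eqref{key}. The pair $(u-t,v-s)$ satisfies \eqref{uv}, and $\omega(u-t,v-s)=\partial q$. By Lemma \ref{symmetric}, the Massey product vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the implication from (2) to (3) requires proof. Formal Hilbert 90 passes to open subgroups, so by Lemma \ref{descent} we may assume that \eqref{balanced} holds over $G$. By \cite[Lemma 2.3]{MS}, the map $H^1(H,\Z/p^n\Z(1))\to H^1(H,\Z/p^{n-1}\Z(1))$ is surjective for every open subgroup $H$ and every $n\geq1$. Thus Theorem \ref{weak} applies.
\end{proof}

\begin{rmk}
The idea of working with the three classes $\chi_1$, $\chi_3$ and $\chi_1+\chi_3$ appears in \cite[\S6.2]{LLSWW} and \cite[\S6]{MS}. For $m=p$ odd and trivial coefficients, Lam--Liu--Sharifi--Wake--Wang \cite[Theorem 6.2.1]{LLSWW} already derive triple vanishing from a hypothesis involving only cyclic quotients of order $p$. The weighted sums $Q_{ij}$ are a variant of the derivative operators of Sharifi \cite{Sh} and of the operator $\widetilde N_\chi$ of \cite[\S5]{MS}.
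\end{rmk}

\begin{rmk}
The proof lifts only finitely many classes, and they are determined by $u$ and $v$. The lift of $\theta$ from $(\Z/m\Z)^\times$ to $(\Z/m^2\Z)^\times$ may therefore be allowed to depend on these classes, as in the cyclothymic groups of De Clercq--Florence \cite[\S11]{DCF}.
\end{rmk}

\section{Proof of Theorem \ref{converse}}\label{sec-converse}

We kill the two cup products by passing to the function field of a form of a product of projective spaces. We then compute the class of a ramification divisor in two ways. Divisors on Severi--Brauer varieties were used to obstruct fourfold products modulo $p$ in \cite{MSnf} and \cite{MTT}, and Lemma \ref{divisor} is analogous to \cite[Lemma 4.3]{MTT}.

Throughout this section, $m=p^r$ and all fields have characteristic different from $p$. Let $Y$ be a smooth projective geometrically integral variety over a field $L$. Set $K=L(Y)$, $\cl Y=Y_{L_s}$ and $\cl K=L_s(Y)$. The connecting maps of the sequences
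\[0\to\cl K^\times/L_s^\times\to\on{Div}(\cl Y)\to\on{Pic}(\cl Y)\to0,\qquad 1\to L_s^\times\to\cl K^\times\to\cl K^\times/L_s^\times\to1\]
compose to a homomorphism
\[d_L\colon\on{Pic}(\cl Y)^{\Gamma_L}\to\on{Br}(L).\]
It is functorial in $Y$ and commutes with corestriction. If $Y$ is a Severi--Brauer variety, $d_L$ sends the hyperplane class to the Brauer class of $Y$, up to sign; see \cite[\S5.4]{GS}.

\begin{lemma}\label{divisor}
Let $\gamma\in Z^2(\Gamma_L,\mu_p)$ be a normalized cocycle, and let $n\in C^1(\Gamma_K,\mu_p)$ be such that $\partial n$ is the inflation of $\gamma^{-1}$. Let $f\in\cl K^\times$ be a function whose Kummer character is the restriction of $n$ to $\Gamma_{\cl K}$. If $\on{div}(f)=D-p\Theta$ with $D$ invariant under $\Gamma_L$, then the class $[\Theta]$ is invariant and $d_L[\Theta]=-[\gamma]$.
\end{lemma}

\begin{proof}
Choose $\varphi\in K_s$ with $\varphi^p=f$, and set $e(g)=g(\varphi)\varphi^{-1}n(g)^{-1}$ for $g\in\Gamma_K$. Then $\partial e=\gamma$, and $e$ is trivial on the normal subgroup $\Gamma_{\cl K}$. It follows that $e(gh)=e(g)$ and $e(hg)=he(g)$ for all $h\in\Gamma_{\cl K}$. Hence $e$ is inflated from a cochain $\Gamma_L\to\cl K^\times$. Since $e(g)^p=g(f)/f$, the divisor of $e(g)$ is $\Theta-g\Theta$. The assertion now follows from the definition of $d_L$.
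\end{proof}

\begin{lemma}\label{splitting}
Let $L'/L$ be a Galois extension whose group $C$ has order $1$ or $p$, and let $N=\sum_{\sigma\in C}\sigma$. Let $B$ be a finite $\Gamma_L$-module killed by $m$, such that $\Gamma_L$ acts on $\widehat B\coloneqq\on{Hom}(B,\mu_m)$ through $C$. For every $\beta\in H^2(L,B)$, there is a variety $Y$ as above such that:
\begin{enumerate}
\item $\beta$ restricts to zero over $L(Y)$;
\item $\on{Pic}(\cl Y)$ is torsion-free, and $\Gamma_L$ acts on it through $C$;
\item for every $\xi\in\on{Pic}(\cl Y)$, there is $\phi\in\widehat B$ with $d_L(N\xi)=(N\phi)_*\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\on{SB}(\gamma)$ for a Severi--Brauer variety of class $\gamma$, and $R_{L'/L}$ for Weil restriction. Set
\[Y\coloneqq\prod_{\phi\in\widehat B^C}\on{SB}(\phi_*\beta)\times\prod_{\phi\in\widehat B}R_{L'/L}\big(\on{SB}(\phi_*\beta_{L'})\big).\]
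The classes $\phi_*\beta_{L'}$, for $\phi\in\widehat B$, form a $C$-stable subgroup of $\on{Br}(L')$, and $Y_{L'}$ is a product of Severi--Brauer varieties with classes in this subgroup. This proves (2). It also shows that $d_{L'}(\xi)=\phi_*\beta_{L'}$ for some $\phi$. Taking corestrictions and using the projection formula, we obtain (3).

For (1), let $P$ be the direct sum of one copy of $\Z$ for each $\phi\in\widehat B^C$ and one copy of $\Z[C]$ for each $\phi\in\widehat B$. The evident map $P\to\widehat B$ is surjective, and remains so on $C$-invariants. Its kernel $P'$ therefore satisfies $H^1(C,P')=0$. By a theorem of Endo--Miyata \cite[Theorem 1.5]{EnMi}, a lattice with this property over a group of prime order is a direct summand of a permutation lattice; for $C=1$ this is clear.

Let $1\to B\to T\to T'\to1$ be the dual sequence, where $T$ and $T'$ are the tori with character lattices $P$ and $P'$. By Hilbert's Theorem 90, $H^1(K,T')=0$ for $K=L(Y)$. Hence $H^2(K,B)$ injects into
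\[H^2(K,T)=\prod_{\phi\in\widehat B^C}\on{Br}(K)\times\prod_{\phi\in\widehat B}\on{Br}(K\otimes_LL').\]
The image of $\beta$ in this group is zero because $Y$ has a $K$-point.
\end{proof}

\begin{lemma}\label{generic}
Let $A$ be a finite $\Gamma_F$-module killed by $m$. There are a finitely generated regular extension $L/F$ and a cocycle $\Gamma_L\to A$ which maps some abelian subgroup of $\Gamma_{LF_s}$ onto $A$.
\end{lemma}

\begin{proof}
View $A$ as an $F$-group of multiplicative type and embed it in a torus $T$. Let $L=F(T/A)$, and take a cocycle for the generic fiber of the $A$-torsor $T\to T/A$. Let $t_1,\dots,t_n$ be a basis of the characters of $T/A$ over $F_s$. Then $F_s(T)$ is an extension of $LF_s=F_s(t_1,\dots,t_n)$ with group $A$, and it is contained in $F_s(t_1^{1/m},\dots,t_n^{1/m})$. A pro-$p$ Sylow subgroup of the absolute Galois group of $F_s((t_1))\cdots((t_n))$ is isomorphic to $\Z_p^n$, and it maps onto the Galois group of this Kummer extension. Its image in $\Gamma_{LF_s}$ has the required property.
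\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} shows that (2) implies (1). Suppose that (2) fails. We construct a counterexample to (1) in three steps.

\medskip
\emph{Step 1: reductions.} Let $\theta$ be the cyclotomic character modulo $m$, and set
\[\delta_1=\psi_1\psi_2\theta^{-1},\qquad\delta_2=\psi_2\psi_3\theta^{-1}.\]
Let $C$ be the image of $(\delta_1,\delta_2)\colon\Gamma_F\to R^\times\times R^\times$. Either $R\neq\Z/m\Z$, or $R=\Z/m\Z$ and $p$ divides $|C|$. We may replace $F$ by a finite extension. Thus we may assume that $\mu_p\subset F$ and that one of the following holds:
\begin{itemize}
\item[(I)] $R\neq\Z/m\Z$ and $|C|=1$;
\item[(II)] $R=\Z/m\Z$ and $|C|=p$.
\end{itemize}
By Lemma \ref{symmetric} we may exchange $A_1$ and $A_3$, and so assume that $\delta_1$ is injective on $C$.

Set $B=A_{12}\oplus A_{23}$ and $N=\sum_{\sigma\in C}\sigma$. The group $\Gamma_F$ acts on $\widehat B$ through $C$, and
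\begin{equation}\label{kills}
\frac{|R|}{p}\,N\widehat B=0.
\end{equation}
Indeed, in case (I) the integer $|R|/p$ is a multiple of $m$. In case (II), $(m/p)\widehat B$ is a direct sum of two $C$-modules of order $p$. These are trivial modules, so $N$ acts on them as multiplication by $p$.

\medskip
\emph{Step 2: the field and the classes.} Apply Lemma \ref{generic} to $A_1\oplus A_2\oplus A_3$. We obtain a field $L$ and cocycles $a,b,c$ of $\Gamma_L$, with classes $\chi_1,\chi_2,\chi_3$. Since $L/F$ is regular, $\Gamma_L$ maps onto $C$.

Fix a primitive $m$-th root of unity $\zeta\in F_s$, and use $\zeta^{m/p}$ to identify $\Z/p\Z$ with $\mu_p$. Let $\mathfrak m$ be the maximal ideal of $R$, and let $\varepsilon\colon R\to\Z/p\Z$ be a non-zero additive map vanishing on $\mathfrak m$. The character $\psi_1\psi_2=\theta\delta_1$ takes values in $1+\mathfrak m$, so $\varepsilon\colon A_{12}\to\mu_p$ is equivariant. Set $\gamma=\varepsilon(a\cup b)$.

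Choose $x\in R$ with $\varepsilon(x)\neq0$. By Lemma \ref{generic}, there are commuting elements $g,h\in\Gamma_{LF_s}$ with $a(g)=x$, $a(h)=0$ and $b(h)=1$. Then $\gamma(g,h)\neq\gamma(h,g)$, which is impossible for a coboundary with trivial coefficients. Therefore
\begin{equation}\label{nonzero}
[\gamma]\neq0\quad\text{in }H^2(L,\mu_p)\subset\on{Br}(L).
\end{equation}
Let $Y$ be given by Lemma \ref{splitting} for $\beta=(\chi_1\cup\chi_2,\chi_2\cup\chi_3)$, and let $K=L(Y)$. Then $\ang{\chi_1,\chi_2,\chi_3}$ is defined over $K$.

\medskip
\emph{Step 3: the product does not vanish.} Suppose that it does. By Lemma \ref{symmetric}, there are cochains $u,v,w$ of $\Gamma_K$ satisfying \eqref{uv} and $\partial w=-\omega(u,v)$. Their restrictions to $\Gamma_{\cl K}$ are homomorphisms to $R$. Let $g\in\Gamma_K$ and $h\in\Gamma_{\cl K}$. Evaluating $u$ and $w$ on $gh=(ghg^{-1})g$ in two ways, we find
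\begin{equation}\label{conj}
\begin{aligned}
u(ghg^{-1})&=gu(h),\\
w(ghg^{-1})&=gw(h)+a(g)\cdot gv(h)+c(g)\cdot gu(h).
\end{aligned}
\end{equation}

Kummer theory and the choice of $\zeta$ identify $\on{Hom}(\Gamma_{\cl K},R)$ with $\cl K^\times\otimes R$. Thus a homomorphism $n\colon\Gamma_{\cl K}\to R$ has an order $n_Z\in R$ along each prime divisor $Z$ of $\cl Y$, and $n_Z=0$ for almost all $Z$. The order of $h\mapsto n(ghg^{-1})$ along $Z$ is $\theta(g)n_{gZ}$. Hence \eqref{conj} gives
\begin{align}
u_{gZ}&=\delta_1(g)u_Z&&\text{for all }g\in\Gamma_L,\label{uZ}\\
w_{gZ}&=w_Z+c(g)u_Z&&\text{for all }g\in\Gamma_{LF_s}\text{ with }a(g)=0.\label{wZ}
\end{align}

For $x\in R^\times$ and $y\in R$, let $D(x,y)$ be the sum of the prime divisors $Z$ with $(u_Z,w_Z)=(x,y)$. Set $D(x)=\sum_yD(x,y)$. An element $g$ as in \eqref{wZ} sends $D(x,y)$ to $D(x,y+c(g)x)$, and it acts trivially on $\on{Pic}(\cl Y)$. By Lemma \ref{generic}, $c(g)$ can be any element of $R$. Since $x$ is a unit, the class of $D(x,y)$ does not depend on $y$, and so
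\[[D(x)]=|R|\cdot[D(x,0)].\]

Let $\tilde\varepsilon(x)\in\{0,\dots,p-1\}$ represent $\varepsilon(x)$, and set
\[D\coloneqq\sum_{x\in R^\times}\tilde\varepsilon(x)D(x).\]
By \eqref{uZ}, we have $gD(x)=D(\delta_1(g)x)$ for all $g\in\Gamma_L$. The group $C$ acts freely on $R^\times$ through $\delta_1$, and $\tilde\varepsilon$ is constant on its orbits. Therefore $D$ is $\Gamma_L$-invariant and
\[[D]=|R|\cdot N\xi,\qquad\text{where }\xi=\sum_x\tilde\varepsilon(x)[D(x,0)]\]
and $x$ runs over a set of representatives of the orbits.

Let $f\in\cl K^\times$ be a function whose Kummer character modulo $p$ is the restriction of $\varepsilon\circ u$. Its order along $Z$ is congruent to $\varepsilon(u_Z)$ modulo $p$. As $\varepsilon$ vanishes on the non-units, $\on{div}(f)=D-p\Theta$ for some divisor $\Theta$. Since $\on{Pic}(\cl Y)$ is torsion-free, $[\Theta]=(|R|/p)N\xi$. By Lemma \ref{divisor}, Lemma \ref{splitting}(3) and \eqref{kills}, there is $\phi\in\widehat B$ such that
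\[-[\gamma]=d_L[\Theta]=\Big(\frac{|R|}{p}N\phi\Big)_*\beta=0.\]
This contradicts \eqref{nonzero}.
\end{proof}

\section{Proof of Theorem \ref{fivefold}}\label{sec-five}

In this section $p=2$, the pair $(G,\theta)$ satisfies formal Hilbert 90, and $H^i(H)$ stands for $H^i(H,\F_2)$. We translate Massey products into cup products on open subgroups, as is done for fourfold products in \cite{GMT} and \cite[\S7]{MS}. We need the following result of Merkurjev--Scavia \cite[Proposition 7.3 and the proof of Theorem 1.4]{MS}.

\begin{prop}\label{albert}
Let $H\subset G$ be an open subgroup of index $2$. Let $\alpha,\gamma\in H^1(H)$ satisfy $\on{Cor}(\gamma)\neq0$ and $\on{Cor}(\alpha\cup\gamma)=0$. Then $(\alpha+\on{Res}z)\cup\gamma=0$ for some $z\in H^1(G)$.
\end{prop}

We say that an $\F_2[G]$-module $W$ has \emph{type} $(x_1,\dots,x_n)$ if it has a complete invariant flag $0=W_0\subset\dots\subset W_{n+1}=W$ such that the extension $W_{i+1}/W_{i-1}$ has class $x_i\in H^1(G)$. By Dwyer's theorem, $\ang{x_1,\dots,x_n}$ vanishes if and only if there is a module of this type. The dual module has the reversed type.

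For an open subgroup $H$, set $I_H=\F_2[G/H]$. Let $\iota\colon\F_2\to I_H$ be the inclusion of the invariants, and let $\nu\colon I_H\to\F_2$ be the augmentation. If $H$ is the kernel of a character $x\neq0$, then $I_H$ has type $(x)$. Shapiro's lemma identifies $H^1(H)$ with both $\on{Ext}^1(\F_2,I_H)$ and $\on{Ext}^1(I_H,\F_2)$. We recall the standard properties of these identifications.
\begin{itemize}
\item A class $\mu\in H^1(H)$ induces an extension $\on{Ind}\mu\in\on{Ext}^1(I_H,I_H)$. We have $\iota^*\on{Ind}\mu=\mu$, $\nu_*\on{Ind}\mu=\mu$ and $\nu_*\iota^*\on{Ind}\mu=\on{Cor}\mu$.
\item The Yoneda product of $\alpha\in\on{Ext}^1(I_H,\F_2)$ and $\gamma\in\on{Ext}^1(\F_2,I_H)$ is equal to $\on{Cor}(\alpha\cup\gamma)$.
\item For $H\subset H'$, restriction corresponds to pushforward along the inclusion $I_{H'}\to I_H$, and to pullback along the projection $I_H\to I_{H'}$.
\end{itemize}
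We also use \cite[Lemma 5.3(2)]{MS} and its mirror image, in the following form. Let $\rho\colon G\to U_3(\F_2)$ have superdiagonal $(x,y)$ or $(y,x)$, with $x\neq0$. Then $\rho_{13}$ restricts to a character of $\on{Ker}(x)$ with corestriction $y$. For either order of $x$ and $y$, every such character arises in this way.

\begin{lemma}\label{four}
Suppose that $\ang{x_1,x_2,x_3,x_4}$ vanishes and that $x_2,x_3\neq0$. Let $H=\on{Ker}(x_2)$. There exist $\alpha,\gamma\in H^1(H)$ such that
\[\on{Cor}\alpha=x_1,\qquad\on{Cor}\gamma=x_3,\qquad\alpha\cup\gamma=0,\qquad\gamma\cup\on{Res}x_4=0.\]
\end{lemma}

\begin{proof}
Let $\rho\colon G\to U_5(\F_2)$ have superdiagonal $(x_1,\dots,x_4)$, and let $W$ be the corresponding module, with basis $e_1,\dots,e_5$. Identify $I_H$ with $W_3/W_1$ by sending the trivial coset to $e_2+e_3$. The extensions $W_3$ and $W_4/W_1$ define classes $\alpha\in\on{Ext}^1(I_H,\F_2)$ and $\gamma\in\on{Ext}^1(\F_2,I_H)$, with corestrictions $x_1$ and $x_3$. Their Yoneda product is zero because $W_4$ exists, so $\on{Cor}(\alpha\cup\gamma)=0$.

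We have $\gamma=\rho_{24}|_H$, and $\partial\rho_{25}=\rho_{24}\cup\rho_{45}$ on $H$. Thus $\gamma\cup\on{Res}x_4=0$. Finally, we modify $\alpha$ as in Proposition \ref{albert}. This does not change its corestriction.
\end{proof}

Suppose that $\alpha,\mu,\eta\in H^1(H)$ satisfy $\alpha\cup\mu=\mu\cup\eta=0$. By Theorem \ref{main}, there is an $H$-module of type $(\alpha,\mu,\eta)$. We denote by $W(\alpha,\mu,\eta)$ the $G$-module induced from one such module. It has a filtration with four graded pieces $I_H$. From the bottom up, consecutive pieces are linked by the classes $\on{Ind}\alpha$, $\on{Ind}\mu$ and $\on{Ind}\eta$.

We modify filtered modules by pushing out the bottom piece, by pulling back the top piece, and by the following operation. Let $V$ and $V''$ be the two top pieces, and suppose that their class in $\on{Ext}^1(V'',V)$ is the image of some $\eta'\in\on{Ext}^1(V'',V')$, where $V'\subset V$. Then the extension $\eta'$ embeds in the top two-step quotient. Its inverse image is a filtered submodule in which $V$ is replaced by $V'$ and the top class by $\eta'$. We call this \emph{shrinking} $V$ to $V'$. Dually, if the bottom class is pulled back from a quotient of the second piece, we can shrink the second piece to that quotient.

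\begin{proof}[Proof of Theorem \ref{fivefold}]
A defined Massey product with a zero entry vanishes \cite[Lemma 5.1]{MS}, so we may assume that all $\chi_i$ are non-zero. Since the fivefold product is defined, both $\ang{\chi_1,\dots,\chi_4}$ and $\ang{\chi_2,\dots,\chi_5}$ vanish. We use only this fact, which is preserved by reversing the order. It is therefore enough to consider three cases.

\medskip
\emph{Case 1: $\chi_1=\chi_3$.} Let $H=\on{Ker}(\chi_3)$, and let $\alpha,\gamma$ be given by Lemma \ref{four} for $\ang{\chi_2,\dots,\chi_5}$. In $W(\alpha,\gamma,\on{Res}\chi_5)$, pull back the top piece along $\iota$. The top class becomes $\iota_*\chi_5$, so we can shrink the third piece to $\F_2$. The resulting module has pieces $I_H,I_H,\F_2,\F_2$, and its type is
\[(\chi_3,\on{Cor}\alpha,\chi_3,\on{Cor}\gamma,\chi_5)=(\chi_1,\dots,\chi_5).\]

\medskip
In the remaining cases, let $H_i=\on{Ker}(\chi_i)$, and let $\alpha,\gamma\in H^1(H_2)$ be given by Lemma \ref{four} for $\ang{\chi_1,\dots,\chi_4}$.

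\medskip
\emph{Case 2: $(\chi_4,\chi_5)=(\chi_2,\chi_1)$.} In $W(\alpha,\gamma,\alpha)$, push out the bottom piece along $\nu$ and pull back the top piece along $\iota$. The resulting module has pieces $\F_2,I_{H_2},I_{H_2},\F_2$, and its type is $(\chi_1,\chi_2,\chi_3,\chi_2,\chi_1)$.

\medskip
\emph{Case 3: $(\chi_4,\chi_5)=(\chi_1,\chi_2)$ and $\chi_1\neq\chi_2$.} Let $H=H_1\cap H_2$. By Theorem \ref{main}, there is a homomorphism $\rho\colon H_2\to U_4(\F_2)$ with superdiagonal $(\alpha,\gamma,\on{Res}\chi_1)$. Then $\mu\coloneqq\rho_{24}|_H$ is a character whose corestriction to $H_2$ is $\gamma$. The equation for $\rho_{14}$ shows that $\alpha|_H\cup\mu=0$.

Next, write $\alpha=\rho'_{13}|_{H_2}$, where $\rho'\colon G\to U_3(\F_2)$ has superdiagonal $(\chi_1,\chi_2)$. Set $\eta\coloneqq\rho'_{13}|_{H_1}$. Then $\on{Cor}\eta=\chi_2$ and $\eta|_H=\alpha|_H$, so that $\mu\cup\eta|_H=0$.

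In $W(\alpha|_H,\mu,\eta|_H)$, push out the bottom piece along $\nu$ and pull back the top piece along $\iota$. The bottom and top classes are restricted from $H_2$ and $H_1$, respectively. We can therefore shrink the second piece to $I_{H_2}$ and the third piece to $I_{H_1}$. With all corestrictions taken to $G$, the resulting module has type
\[(\on{Cor}\alpha,\chi_2,\on{Cor}\mu,\chi_1,\on{Cor}\eta)=(\chi_1,\chi_2,\chi_3,\chi_1,\chi_2).\qedhere\]
\end{proof}

\section{An example}\label{sec-example}

The counterexamples of Section \ref{sec-converse} live over function fields. For odd $p$, the need for condition \eqref{balanced} is already visible over a local field.

\begin{prop}
Let $p$ be an odd prime, and let $\ell=1+pk$ be a prime with $p\nmid k$. There are $\chi,\chi'\in H^1(\Q_\ell,\Z/p^2\Z)$ such that $\ang{\chi,\chi',\chi}$ is defined and does not vanish.
\end{prop}

\begin{proof}
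The maximal pro-$p$ quotient of $\Gamma_{\Q_\ell}$ has generators $\sigma,\tau$ and the single relation $\sigma\tau\sigma^{-1}=\tau^\ell$. Define
\[\chi(\sigma)=1,\quad\chi(\tau)=0,\qquad\chi'(\sigma)=0,\quad\chi'(\tau)=p.\]
A lift of $(\chi,\chi',\chi)$ to $U_4(\Z/p^2\Z)$ sends $\sigma$ to a matrix $S$ with superdiagonal $(1,0,1)$, and $\tau$ to a matrix $I+X$ with superdiagonal $(0,p,0)$. Since $X^2=0$, the relation reads $SX=\ell XS$. This amounts to the equations
\[X_{13}+p=\ell X_{13},\qquad X_{24}=\ell(X_{24}+p),\qquad X_{14}+X_{24}=\ell(X_{14}+X_{13})\]
in $\Z/p^2\Z$, the last of which comes from the entry $(1,4)$. The first two say that $kX_{13}\equiv1$ and $kX_{24}\equiv-1$ modulo $p$. They have a solution, so the product is defined. The third forces $X_{13}\equiv X_{24}\pmod p$, which contradicts the first two because $p$ is odd.
\end{proof}

For instance, triple Massey vanishing with constant coefficients $\Z/9\Z$ fails over $\Q_7$. By Corollary \ref{fields}(1), it holds over this field when the middle class has coefficients in $\mu_9$.

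\end{document}
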